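\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Graph braid groups that are right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the 3-braid group of a graph is a right-angled Artin group if and only if the graph topologically contains none of ten explicit graphs. We then characterize the graphs whose 2-braid group is a right-angled Artin group by two conditions on cycles. With the known results for braid index at least 4, this proves the conjecture of Kim, Ko and Park on nuclei for every braid index.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and connected, and may have loops and multiple edges. A \emph{cycle} is an embedded circle, and a vertex is \emph{essential} if its degree is at least 3. Let $X_n\Gamma$ be the space of unordered configurations of $n$ particles on $\Gamma$. Its fundamental group is the \emph{graph $n$-braid group} $B_n\Gamma$. After enough subdivision, $X_n\Gamma$ deformation retracts to a nonpositively curved cube complex $UD_n\Gamma$, whose cells are the sets of $n$ pairwise disjoint closed cells of $\Gamma$ \cite{Ab}. We say that $\Gamma$ \emph{contains} $\Gamma'$ if some subspace of $\Gamma$ is homeomorphic to $\Gamma'$.

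Every graph braid group embeds in a right-angled Artin group \cite{CW}, and the question of which ones are themselves right-angled Artin groups goes back to Abrams and Ghrist. It was answered for trees in \cite{CD,FS}, for $n\ge5$ by Kim, Ko and Park \cite{KKP}, and for $n=4$ by Ko, La and Park \cite{KLP}. For each $n\ge4$ the answer is a list of graphs that $\Gamma$ must not contain.

An \emph{$n$-nucleus} is a graph that is minimal, under containment, among those whose $n$-braid group is not a right-angled Artin group. It was conjectured in \cite[\S5]{KKP} that nuclei are the only obstructions for every $n\ge2$ and that there are ten 3-nuclei. More than sixty 2-nuclei were found there. The cases $n=2,3$ have remained open; see \cite{AO}, where the free graph braid groups are classified and the 2-braid groups of trees with loops are studied. Recently An \cite{An} determined when $H^*(B_n\Gamma)$ is generated in degree one. This is necessary for being a right-angled Artin group, but it always holds for $n=2$ and it is not sufficient for $n=3$. We prove the conjecture.

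\begin{thm}\label{thm:main}
For every $n\ge2$, the group $B_n\Gamma$ is a right-angled Artin group if and only if $\Gamma$ contains no $n$-nucleus.
\end{thm}

Let $\Theta$ consist of two vertices $u,v$ joined by three edges, and let $\Phi$ be a triangle with two sides doubled. A \emph{leg} is an edge ending in a leaf. A \emph{lollipop} is a leg with a loop added at its leaf. Consider the following graphs.
\begin{itemize}
\item[$M_1$:] two vertices joined by four edges;
\item[$M_2$:] $\Theta$ with a leg at an interior point of each of two edges;
\item[$M_3$:] a circle with a loop at each of two distinct points;
\item[$M_4$:] $\Theta$ with a loop at an interior point of an edge;
\item[$M_5$:] a quadrilateral with two opposite sides doubled;
\item[$M_6$:] an edge with two lollipops at one end and two legs at the other;
\item[$M_7$:] a triangle with all sides doubled;
\item[$M_8$:] $\Theta$ with a lollipop at $u$ and a loop at $v$;
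\item[$M_9$:] $\Theta$ with a lollipop at each of $u$ and $v$;
\item[$M_{10}$:] $\Phi$ with a lollipop at a vertex of degree 3.
\end{itemize}

\begin{thm}\label{thm:if}
If $\Gamma$ contains none of $M_1,\dots,M_{10}$, then $B_3\Gamma$ is a right-angled Artin group.
\end{thm}

\begin{thm}\label{thm:onlyif}
If $\Gamma$ contains one of $M_1,\dots,M_{10}$, then $B_3\Gamma$ is not a right-angled Artin group.
\end{thm}

A comparison of degrees and cycles shows that no $M_i$ contains another. So there are exactly ten 3-nuclei, the number predicted in \cite{KKP}. For $M_3,M_4,M_5$ and $M_7$, Theorem~\ref{thm:onlyif} also follows from \cite[Theorem 1.1]{An}; our proof does not use that result.

For $n=2$ we give a criterion instead of a list. An \emph{exchange sequence of length $m$} is a family of cycles $C_i$, $i\in\Z/m$, such that for every $i$ the cycles $C_{i-1}$ and $C_{i+1}$ are disjoint from $C_i$ and lie in the same component of $\Gamma-C_i$.

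\begin{thm}\label{thm:two}
The group $B_2\Gamma$ is a right-angled Artin group if and only if
\begin{itemize}
\item[(a)] $\Gamma$ has a plane embedding in which every cycle meets the boundary of the unbounded face, and
\item[(b)] $\Gamma$ has no exchange sequence of odd length.
\end{itemize}
\end{thm}

For example, the cube violates (a), and a pentagon with all sides doubled violates (b). The theorem implies that there are finitely many 2-nuclei, but we do not enumerate them.

In \S2 we show that if $B_n\Gamma$ is a right-angled Artin group, then certain geometric subgroups must be parabolic. In \S3 we compute presentations of 3-braid groups and describe the graphs containing no $M_i$. Theorems~\ref{thm:if} and~\ref{thm:onlyif} are proved in \S4 and \S5; the result of \S2 is used in both. In \S6 we prove Theorem~\ref{thm:two} and deduce Theorem~\ref{thm:main}.

\section{Parabolic subgroups and supports}

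\subsection{Right-angled Artin groups}
A \emph{basis} of a right-angled Artin group is the generating set of a right-angled presentation. Two distinct commuting generators are \emph{adjacent}. A subgroup generated by part of the basis is \emph{standard}, and its conjugates are \emph{parabolic}. We use the following well-known facts; see \cite{Ch,Se}.
\begin{itemize}
\item[(R1)] Parabolic subgroups are retracts. Two nested parabolic subgroups are both standard for some conjugate of the basis. Killing parabolic subgroups gives a right-angled Artin group, in which the images of parabolic subgroups are parabolic.
\item[(R2)] Write a cyclically reduced word as $g=g_1\cdots g_m$, with $m$ maximal such that the letters of different factors are adjacent. The centralizer of $g$ is the direct product of the cyclic groups generated by maximal roots of the $g_i$ and the subgroup $\operatorname{lk}g$ generated by the generators adjacent to all letters of $g$.
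\item[(R3)] Right-angled Artin groups are Hopfian and have unique roots. Their second homology is generated by the tori of adjacent generators.
\item[(R4)] A free factor of a right-angled Artin group is a right-angled Artin group, by uniqueness of the Grushko decomposition.
\end{itemize}
We may also adjoin a generator that centralizes a parabolic subgroup, or amalgamate two right-angled Artin groups along parabolic subgroups with matching bases. The result is a right-angled Artin group in which the old parabolic subgroups remain parabolic.

\subsection{Supports}
Subdivide $\Gamma$ finely and put $G=B_n\Gamma$. Let $W$ be the right-angled Artin group generated by the edges of $\Gamma$, in which disjoint edges commute. Label each edge of $UD_n\Gamma$ by the edge of $\Gamma$ along which a particle moves. Crisp and Wiest \cite{CW} proved that this defines a local isometry to the Salvetti complex of $W$. Thus $G$ embeds in $W$, and commutations and cancellations in the label of a path lift to homotopies.

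Every $g\in G$ is therefore conjugate to a loop with cyclically reduced label. The union of the edges in this label is the \emph{support} $\supp g$, a conjugacy invariant. The particles outside it are \emph{parked}. We call $g\ne1$ \emph{irreducible} if $\supp g$ is connected. In general $g$ is a product of commuting irreducible \emph{factors} in $G$, one for each component of its support. Let $C(g)$ be the centralizer of $g$ in $G$, and put
$$g^\perp=\{h\in C(g)\mid \supp h\cap\supp g=\emptyset\}.$$
Clearly $h\in g^\perp$ if and only if $g\in h^\perp$. Supports were used in this way by Genevois \cite{Ge}.

\begin{lem}\label{lem:supp}
Let $g$ be irreducible.
\begin{enumerate}
\item $C(g)=\langle g_0\rangle\times g^\perp$ for a root $g_0$ of $g$, and $g^\perp$ is the braid group of the parked particles in $\Gamma-\supp g$.
\item The number of parked particles in each component of $\Gamma-\supp g$ depends only on the conjugacy class of $g$.
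\end{enumerate}
For arbitrary $g$, the groups $C(g)$ and $g^\perp$ are the intersections of the corresponding groups for the factors of $g$.
\end{lem}
\begin{proof}
Base $G$ at a cyclically reduced loop representing $g$, and apply (R2) in $W$. An element of $C(g)$ is a path that runs first through a power of the root of $g$ in $W$ and then through edges disjoint from $\supp g$. The two parts take place in disjoint subgraphs, so each is a loop. The paths of the second kind lie in a locally convex subcomplex. This gives (1), and the last assertion follows in the same way.

Two cyclically reduced representatives are conjugate in the standard subgroup of $W$ on $\supp g$, since that subgroup is a retract. By (R2), any path conjugating one to the other can be reduced so that each of its edges lies in $\supp g$ or is disjoint from it. This gives (2).
\end{proof}

\begin{pro}\label{pro:key}
If $G=B_n\Gamma$ is a right-angled Artin group, then it has a basis of irreducible elements. For such a basis, $z^\perp$ is parabolic for every irreducible $z$.
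\end{pro}
\begin{proof}
Start with any basis. For a generator $s$, let $\operatorname{st}(s)$ consist of $s$ and the generators adjacent to it. The center $Z(s)$ of $C(s)$ is free abelian on the generators $s'$ with $\operatorname{st}(s')\supset\operatorname{st}(s)$. By Lemma~\ref{lem:supp}, $Z(s)$ contains the factors of each of its elements, and their roots. By the same lemma, two commuting irreducible elements that are not proper powers either agree up to inversion or have disjoint supports. So the elements of this kind in $Z(s)$, taken up to inversion, form a basis $I(s)$ of $Z(s)$.

If $\operatorname{st}(s')\supset\operatorname{st}(s)$, then $I(s')\subset I(s)$. Hence we can send the generators with star equal to $\operatorname{st}(s)$ bijectively to those elements of $I(s)$ that lie in no $I(s')$ with strictly larger star. When $s$ and $s'$ commute, so do $Z(s)$ and $Z(s')$, and so this defines an endomorphism of $G$. It is onto, by downward induction on stars. By (R3) it is an automorphism, and the image of the basis is a basis of irreducible elements.

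Fix such a basis. Adjacent generators $s,s'$ have no common root, so $s\in s'^\perp$. It follows that $x\in x'^\perp$ whenever all letters of $x$ are adjacent to all letters of $x'$. Let $z$ be irreducible and, after conjugation, cyclically reduced in this basis. Since $\supp z$ is connected, $z$ has just one factor in (R2). Thus $C(z)=\langle z_0\rangle\times\operatorname{lk}z$ for a root $z_0$ of $z$. Now $\operatorname{lk}z\subset z^\perp$ and $z^\perp\cap\langle z_0\rangle=1$, so $z^\perp=\operatorname{lk}z$.
\end{proof}

In a \emph{cycle braid} on $C$, one particle runs once around the cycle $C$ and the others are parked. In a \emph{star braid} at $v$, two particles are exchanged in a small tripod centered at $v$ and the others are parked. For $n=3$, Proposition~\ref{pro:key} applies to the following subgroups:
\begin{itemize}
\item $B_2K$, with one particle parked on a cycle $C$, where $K$ is a component of $\Gamma-C$;
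\item $\pi_1K$, with two particles parked near an essential vertex $v$, where $K$ is a component of $\Gamma-v$.
\end{itemize}

\subsection{First homology}
We need two cases of the computation of Ko and Park \cite{KP}. If $\Gamma$ is not planar, then $H_1(B_2\Gamma)$ has torsion. If $\Gamma$ is $\Theta$ or a subdivided 3-connected planar graph, then $H_1(B_2\Gamma)\cong H_1(\Gamma)\oplus\Z$.

\begin{lem}\label{lem:faces}
Let $\Gamma$ be $\Theta$ or a subdivided 3-connected graph, embedded in the plane. All star braids have the same class $\pm y$ in $H_1(B_2\Gamma)$. The cycle braids on the coherently oriented boundaries of all faces sum to $\pm2y$.
\end{lem}
\begin{proof}
The complement of a face boundary is connected, so these cycle braids have well-defined classes. Map $H_1(B_2\Gamma)$ to $H_1(\Gamma)\oplus\Z$ by the total motion of the particles and the number of half-turns of their difference vector. A star braid goes to $(0,\pm1)$. So the map is onto, and hence an isomorphism. The sum of the faces goes to $(0,\pm2)$, because only the unbounded face contributes to the second coordinate.
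\end{proof}

\section{Presentations of 3-braid groups}

In this section and the next, vertices of degree 2 are ignored.

\subsection{Cutting edges and vertices}
The two decompositions below are standard; see \cite{Sw,ADK,AP,Be}. Adding a particle at a leaf $g$, or at the end of a leg $g$, gives the \emph{stabilization} $B_k\Gamma\to B_{k+1}\Gamma$. We write its image as $gB_k\Gamma$. A monomial such as $L^2R$ denotes a configuration with two particles at $L$ and one at $R$. A chain of monomials denotes the path in which the particles move one at a time by the direct route.

Given graphs $\Gamma_1,\Gamma_2$ with chosen legs, let $\Gamma_1\cdot\Gamma_2$ be obtained by merging these legs into one bridge $\beta$.

\begin{lem}\label{lem:bridge}
For $n=2,3$, the group $B_n(\Gamma_1\cdot\Gamma_2)$, based at $\beta^n$, is the quotient of $B_n\Gamma_1*B_n\Gamma_2$ by the relations $[\beta^jB_i\Gamma_1,\beta^iB_j\Gamma_2]=1$, where $i+j=n$ and $i,j\ge1$.
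\end{lem}
\begin{proof}
Sort configurations by the number of particles on each side of the midpoint of $\beta$. This gives a chain of spaces $X_i\Gamma_1\times X_{n-i}\Gamma_2$, joined by cylinders on $X_{i-1}\Gamma_1\times X_{n-i}\Gamma_2$. Apply van Kampen's theorem.
\end{proof}

Cutting $\Gamma$ at a vertex $w$ produces \emph{branches} $K$, each with a set $H=H_K$ of new leaves. Then $X_n\Gamma$ is homotopy equivalent to the following graph of spaces. There is a vertex $m$ for each monomial of degree $n$ in the branches, and a vertex $mw$ for each monomial $m$ of degree $n-1$. The space for the monomial $\prod K_i^{a_i}$ is $\prod X_{a_i}K_i$. For each $h\in H_K$, a cylinder joins $mw$ to $mK$; it is glued by the identity at one end and by stabilization at $h$ at the other.

For instance, let $O$ be the graph consisting of a leg and a loop. Cutting at its essential vertex shows that $B_1O$, $B_2O$ and $B_3O$ are free on $\{d\}$, $\{d,d'\}$ and $\{d,d',d''\}$, with stabilization given by inclusion.

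Next let $S$ be a star with distinct legs $L,R,h$. Base $B_kS$ at $L^k$. For $b\in B_2S$ and a leg $g$, let $b^g$ be the stabilization of $b$ at $g$, based by the path $L^3\to L^2g$. For any further leg $\beta$ and $g\in\{R,h\}$, put
$$\mu_{\beta,g}=(L^3\to L^2g\to\beta^2g\to\beta^2L\to L^3).$$

\begin{lem}\label{lem:star}
$B_2S$ and $B_3S$ are free. There is a basis of $B_3S$ containing all $b^L,b^R,b^h$, with $b$ in a basis of $B_2S$, and all $\mu_{\beta,g}$. The same holds with $h$ omitted.
\end{lem}
\begin{proof}
Cutting at the center replaces $X_kS$ by a graph. The images of $X_2S$ at $L,R,h$ are the subgraphs of monomials divisible by $L,R,h$. Any two meet in a tree, and all three meet in the vertex $LRh$. So the fundamental group of their union is the free product of three copies of $B_2S$. Passing to our base paths conjugates each copy by an element of the first. Each vertex $\beta^2w$ lies outside this union and is joined to it at $\beta^2L,\beta^2R,\beta^2h$, which contributes the generators $\mu_{\beta,R}$ and $\mu_{\beta,h}$.
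\end{proof}

Let $y$ be the star braid $L^2\to Lh\to Rh\to RL\to L^2$. Concatenating paths gives
\begin{equation}\label{eq:mu}
\mu:=(L^3\to L^2h\to R^2h\to R^2L\to L^3)=y^Ly^R.
\end{equation}

\subsection{Computation for branches}
For a branch $K$, let $K/H$ be the graph obtained by identifying the leaves in $H$ to $w$, and put $A(K)=B_3(K/H)$. Fix $L\in H$, and define $b^g$ as above for $b\in B_2K$. Then
\begin{equation}\label{eq:A}
A(K)=\langle B_3K,\ t_g\ (g\in H)\mid t_L=1,\ t_gb^gt_g^{-1}=b^L\ (b\in B_2K)\rangle,
\end{equation}
where $t_g=(L^3\to L^2w\to L^2g\to L^3)$.

Call a tree branch $T$ \emph{admissible} if $|H|=1$, or if it has an arc between two leaves $L,R\in H$ with the following property. If $x_1,\dots,x_k$ are the essential vertices along this \emph{spine}, then $H-\{L,R\}$ consists of at most one leaf $h_1$ adjacent to $x_1$ and at most one leaf $h_k$ adjacent to $x_k$. When $k=1$ we allow only one such leaf, and regard it as $h_k$.

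\begin{lem}\label{lem:tree}
If $T$ is admissible, then $A(T)$ is a right-angled Artin group, and $b\mapsto b^L$ identifies the free group $B_2T$ with a standard subgroup.
\end{lem}
\begin{proof}
If $|H|=1$, choose any spine starting at $L$. Let $S_j$ be the star at $x_j$. For each leg $\beta$ of $S_j$ that neither lies on the spine nor is $h_j$, let $T_\beta$ be the tree beyond it. By Lemma~\ref{lem:bridge}, $B_nT$ is the free product of the groups $B_nS_j$ and $B_nT_\beta$ for $n=2,3$, where base paths move the particles from $L$ in single file. By Lemma~\ref{lem:star} and induction, these groups are free and $b\mapsto b^L$ embeds $B_2T$ as a free factor of $B_3T$. This settles the case $|H|=1$.

Let $b$ run through bases of the groups $B_2S_j$ and $B_2T_\beta$. We say that $b$ is \emph{at $x_j$} if $S_j$ or $T_\beta$ is attached there. Motions in disjoint parts of $T$ commute, so
\begin{align*}
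b^g&=\mu_{\beta,g}\,b^L\mu_{\beta,g}^{-1}&&\text{for $b\in B_2T_\beta$ at $x_j$ and $g=R,h_j$},\\
b^{h_k}&=b^R&&\text{for $b$ at $x_j$ with $j<k$},\\
b^{h_1}&=\mu\, b^L\mu^{-1}&&\text{for $b$ at $x_j$ with $j>1$},
\end{align*}
where $\mu$ is the loop \eqref{eq:mu} at $x_1$. Use the bases of Lemma~\ref{lem:star} in \eqref{eq:A}, and put $t=t_R$. Replace $t_{h_1}$ by $\ell=t_{h_1}\mu$, replace $t_{h_k}$ by $r=t_{h_k}t^{-1}$, and replace each $\mu_{\beta,g}$ by $t_g\mu_{\beta,g}$.

For $b\in B_2S_j$, the relations with $g=R$ and $g=h_j$ eliminate first $b^R$ and then $b^{h_j}$. The remaining relations are
$$[r,b^L]\ \ (j<k),\qquad[\ell,b^L]\ \ (j>1),\qquad[t_g\mu_{\beta,g},b^L]\ \ (b\in B_2T_\beta),$$
where $b$ is at $x_j$. All are commutators of generators, and none involves two of the $b^L$.
\end{proof}

A \emph{lollipop branch} is obtained from an admissible tree $T$ by adding a loop at the end of a leg $\beta$, in one of three ways.
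\begin{itemize}
\item[(I)] $T=\beta$ and $|H|=1$.
\item[(II)] $T$ is a star, $H=\{L,R\}$, and $\beta$ is a third leg.
\item[(III)] $k=2$ and $H=\{L,R,h_2\}$, all edges at $x_1$ off the spine are legs, and $\beta$ is one of them.
\end{itemize}
For such a branch $K=T\cdot O$ we have $\pi_1K=\langle d\rangle$ and $B_2K=B_2T*\langle d,d'\rangle$. Stabilization at any leaf in $H$ sends $d$ to a conjugate of $d$.

\begin{lem}\label{lem:lolli}
For a lollipop branch $K$, the group $A(K)$ is a right-angled Artin group with $d$ in its basis. In types (I) and (II), $b\mapsto b^L$ identifies $B_2K$ with a standard free subgroup having $d$ in its basis.
\end{lem}
\begin{proof}
Type (I) is the computation for $O$. In the other types, Lemma~\ref{lem:bridge} gives
$$A(K)=\langle A(T),d,d',d''\mid[d,\beta B_2(T/H)],\ [d',\beta^2B_1(T/H)]\rangle.$$
It suffices to find a basis of $A(T)$ for which these two subgroups are standard and which, in type (II), still contains the $b^L$.

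Use the basis constructed in Lemma~\ref{lem:tree}, applying Lemma~\ref{lem:star} at $x_1$ with $h=\beta$. Let $z=(L^2\to LR\to\beta R\to\beta L\to L^2)$ in $B_2S_1$, and let $t_g^{(i)}$ be the analogue of $t_g$ with $i$ particles. A move from $L$ to $\beta$ commutes with the passage of another particle through $w$. Hence, for $g\ne L$, stabilization at $\beta$ gives
$$t_g^{(1)}\mapsto t_g^{(2)}z,\qquad t_g^{(2)}\mapsto t_gz^L.$$
Put $t'=tz^Lz^\beta$. The group $B_2(T/H)$ is generated by $B_2T$ and the $t_g^{(2)}$. Therefore
$$\beta^2B_1(T/H)=\langle t',r\rangle,\qquad
\beta B_2(T/H)=\langle t',\ r,\ b^\beta\ (b\text{ at }x_1),\ \mu b^L\mu^{-1}\ (b\text{ at }x_2)\rangle,$$
where $\mu$ is the loop \eqref{eq:mu} at $x_1$ with $h=\beta$. In type (II) we omit $r$ and the terms at $x_2$.

The generator $t$ occurs in no relation, so it may be replaced by $t'$. In type (III), $A(T)$ is the free product of the group generated by $t$, $r$ and the generators at $x_1$, and the group generated by the generators at $x_2$. Since $\mu$ lies in the first factor, we may conjugate the basis of the second by $\mu$. Both subgroups are now standard.
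\end{proof}

\begin{pro}\label{pro:apex}
Suppose that every branch of $\Gamma$ at $w$ is an admissible tree or a lollipop branch, and that
\begin{enumerate}
\item there are at most two lollipop branches;
\item if there are two, then they have type (I) or (II) and all other branches are single edges;
\item if there is one of type (III), then all other branches have $|H|=1$.
\end{enumerate}
Then $B_3\Gamma$ is a right-angled Artin group.
\end{pro}
\begin{proof}
We assemble the graph of spaces for $X_3\Gamma$ in stages. For a branch $K$, the cylinders at the vertex $K^2w$ and their ends have fundamental group
$$G_K=A(K)*_{B_2K}\bigl(B_2K\times\pi_1(\Gamma-K)\bigr),$$
where $\Gamma-K$ is the union of the other branches with $w$. This is a right-angled Artin group by Lemmas~\ref{lem:tree} and~\ref{lem:lolli}; in type (III) it equals $A(K)$. These pieces are disjoint for different $K$. The generator $d_i$ of each lollipop branch $K_i\ne K$ belongs to a basis of $\pi_1(\Gamma-K)$.

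If there is at most one lollipop branch, start with all the pieces $G_K$. If there are two, start with $G_{K_1}$ and $G_{K_2}$ only, and add the cylinders at $K_1K_2w$. This amalgamates the two groups along the parabolic subgroup $\langle d_1\rangle\times\langle d_2\rangle$ and adjoins generators centralizing it.

In either case, every remaining vertex group and edge group is trivial or is some $\langle d_i\rangle$. Within each piece built so far, all copies of $d_i$ are conjugate to one generator. Add the remaining cylinders with group $\langle d_i\rangle$ one at a time. Each either amalgamates two pieces along $\langle d_i\rangle$ or adjoins a generator centralizing $d_i$, and the property just stated persists. Finally, the cylinders with trivial group only form free products and adjoin free generators.
\end{proof}

\subsection{Graphs containing no $M_i$}
In this subsection $\Gamma$ contains none of $M_1,\dots,M_{10}$. Note that a graph contains $M_2$ as soon as it contains a copy of $\Theta$ with essential vertices in the interiors of two of its three paths.

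A \emph{cluster} is a component left after deleting the interiors of all bridges. An \emph{apex} of a cluster is a point lying on all its cycles. A \emph{block} is a maximal subgraph without cut points.

\begin{lem}\label{lem:cluster}
Every block with a cycle is a circle, $\Theta$ or $\Phi$. Every cluster has an apex, and every tree branch of $\Gamma$ at an apex is admissible.
\end{lem}
\begin{proof}
A cycle that meets two disjoint cycles contains two arcs joining them, and so produces $M_3$, $M_4$ or $M_5$. Any two cycles in a cluster are connected by a chain of cycles in which consecutive ones meet. Considering a shortest chain, we see that any two cycles in a cluster meet.

Build a block by adding ears. An ear added to $\Theta$ gives $M_1$, $M_2$, $M_5$ or $\Phi$. Now add an ear to $\Phi$, whose vertex of degree 4 is $w$ and whose other vertices are $a,b$. An end in the interior of a doubled side gives $M_2$. An ear from $w$ to the side $ab$ gives $M_1$ or $M_2$. An ear with both ends on $ab$ gives $M_7$ or two disjoint cycles. This proves the first assertion.

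Each of the three possible blocks has an apex. If a cluster has several blocks, then they meet pairwise and so share a vertex, and every cycle passes through that vertex.

A tree branch with $|H|\ge2$ at an apex contains exactly one block with a cycle. If that block is $\Theta$, at most one of its paths has essential vertices of $\Gamma$ in its interior, and we let the spine run through that path. If it is $\Phi$, there are no essential vertices in the interiors of the doubled sides. In all cases the branch is admissible.
\end{proof}

A bridge is \emph{principal} if there are cycles on both sides of it. For a cluster $Q$, cut the principal bridges at $Q$ at their midpoints. Let $M$ be the piece containing $Q$, and let $\widehat M$ be obtained by adding a loop at each new leaf. Then $\Gamma$ contains $\widehat M$.

\begin{lem}\label{lem:piece}
There are at most two principal bridges at $Q$. If $Q$ is a point with two principal bridges, then $M$ is a star. If $Q$ contains a cycle, then $\widehat M$ satisfies the hypotheses of Proposition~\ref{pro:apex} at a suitable apex.
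\end{lem}
\begin{proof}
\emph{Two or more principal bridges.} Let two of them be attached at $p$ and $p'$. Apart from the bases of these two loops, every essential vertex of $\widehat M$ lies on every arc from $p$ to $p'$. Indeed, a shortest path to such an arc from an essential vertex off it produces $M_6$. In particular, all other bridges at $Q$ are legs, which proves the first two assertions.

It also follows that a block has at most two essential vertices, so $\Phi$ does not occur. If $\Theta$ occurs, each of its two vertices carries a lollipop or a cycle in another block. They cannot both carry cycles, so we obtain $M_8$ or $M_9$. Thus all blocks of $Q$ are circles.

Let $w$ be their common vertex, or $w=p$ if there is only one. The branch containing the lollipop at $p$ has type (I) if $p=w$. Otherwise it has type (II), and it does not contain $p'$, because $w$ lies on every arc from $p$ to $p'$. The same holds for $p'$. All other branches are single edges.

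\emph{One principal bridge.} Let it be attached at $p$. If $p$ is an apex, take $w=p$; the lollipop branch has type (I). Otherwise take any apex $w$, and let $B$ be the block of $Q$ containing $p$.

If $B=\Phi$, we obtain $M_2$, $M_{10}$ or $M_6$, according as $p$ is interior to a doubled side, is a vertex of degree 3, or is interior to the third side. If $B=\Theta$ and $p$ is a vertex of $\Theta$, then there is a cycle in another block at $w$, and we obtain $M_8$.

Suppose that $B=\Theta$ and $p$ is interior to one of its paths. A cycle in another block at $w$ would give $M_6$. So would an essential vertex elsewhere in the interior of that path or in a tree hanging at $p$. Hence the lollipop branch has type (III), and all other branches have $|H|=1$.

Finally, if $B$ is a circle, there is a cycle in another block at $w$. An essential vertex on $B-\{w,p\}$ or in a tree hanging at $p$ would give $M_6$, so the lollipop branch has type (II).

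\emph{No principal bridge.} All branches at an apex are trees.

In every case the tree branches are admissible by Lemma~\ref{lem:cluster}.
\end{proof}

\section{Proof of Theorem~\ref{thm:if}}

Call a graph $\Gamma_1$ with a chosen leg $\beta$ \emph{good} if, for some finitely generated free group $F$, the group $B_3\Gamma_1*F$ is a right-angled Artin group in which $\beta B_2\Gamma_1$ and $\beta^2B_1\Gamma_1$ are parabolic. By (R1) we may then take both subgroups to be standard.

\begin{lem}\label{lem:good}
\begin{enumerate}
\item If $\Gamma_1$ and $\Gamma_2$ are good, then $B_3(\Gamma_1\cdot\Gamma_2)$ is a right-angled Artin group.
\item If $\Gamma_1$ is good and $S$ is a star, then $\Gamma_1\cdot S$ is good with respect to any remaining leg of $S$.
\item If $\beta$ is attached at a point of a cycle of $\Gamma_1$ and $B_3(\Gamma_1\cdot O)$ is a right-angled Artin group, then $\Gamma_1$ is good.
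\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from Lemma~\ref{lem:bridge} and (R4).

(2) Let $S$ be attached by its leg $L$, and let $R$ be another leg. The only new relations say that $\beta^2B_1\Gamma_1$ commutes with $LB_2S$. The two subgroups for $R$ are $\langle\beta B_2\Gamma_1,RB_2S\rangle$ and $\beta^2B_1\Gamma_1$. Apply Lemma~\ref{lem:star}.

(3) We have
$$B_3(\Gamma_1\cdot O)=\langle B_3\Gamma_1,d,d',d''\mid[d,\beta B_2\Gamma_1],\ [d',\beta^2B_1\Gamma_1]\rangle.$$
Apply Proposition~\ref{pro:key} to a cycle braid on the loop of $O$, to a star braid at the base of that loop, and to a cycle braid on the cycle at which $\beta$ is attached. It shows that $\beta B_2\Gamma_1$, $\beta^2B_1\Gamma_1$ and $\langle d,d'\rangle$ are parabolic. Killing $\langle d,d'\rangle$ leaves $B_3\Gamma_1*\langle d''\rangle$, so (R1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:if}]
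If there is no principal bridge, then $\Gamma$ is a tree or has just one cluster with cycles, and Proposition~\ref{pro:apex} applies. Otherwise, by Lemma~\ref{lem:good}(1), it suffices to prove that each side $\Gamma_1$ of each principal bridge $\beta$ is good. We use induction on the number of principal bridges in $\Gamma_1$. Let $Q$ be the cluster of $\Gamma_1$ at $\beta$, and let $M$ be as in Lemma~\ref{lem:piece}.

If $\beta$ is the only principal bridge at $Q$, then $Q$ contains a cycle and $\Gamma_1\cdot O=\widehat M$. So $\Gamma_1$ is good by Lemma~\ref{lem:piece}, Proposition~\ref{pro:apex} and Lemma~\ref{lem:good}(3).

Otherwise $\Gamma_1=\Gamma_0\cdot M$, where $\Gamma_0$ is good by induction. If $M$ is a star, use Lemma~\ref{lem:good}(2). If not, then $B_3(O\cdot M\cdot O)$ is a right-angled Artin group by Proposition~\ref{pro:apex}. So $M\cdot O$ is good by Lemma~\ref{lem:good}(3). Then $B_3(\Gamma_0\cdot M\cdot O)$ is a right-angled Artin group by (1), and $\Gamma_1$ is good by (3).
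\end{proof}

\section{Proof of Theorem~\ref{thm:onlyif}}

Assume that $G=B_3\Gamma$ is a right-angled Artin group, and fix a basis of irreducible elements. We exclude the graphs $M_i$ in five steps.

\begin{lem}\label{lem:M2}
$\Gamma$ does not contain $M_2$.
\end{lem}
\begin{proof}
Suppose that it does. Write its subgraph $\Theta$ as $T/H$, where $T$ is a tripod with $H=\{L,R,h\}$, and where $\Gamma$ has essential vertices $p$ and $q$ in the interiors of the paths $L$ and $R$. Use \eqref{eq:mu} and \eqref{eq:A}, and write $y$ for $y^L$. The elements $r=t_ht^{-1}$ and $\ell=t_h\mu$ satisfy
$$\ell=r\,t\,y\,t^{-1}y\,t.$$

Up to conjugacy, $r$ is a cycle braid on $R\cup h$ with two particles parked near $p$, and $\ell$ is a cycle braid on $L\cup h$ with two particles parked near $q$. By Proposition~\ref{pro:key}, each lies in a parabolic subgroup of the form $\pi_1K$, and these subgroups consist of pure braids. Killing both gives a right-angled Artin group $\bar G$ through which the permutation map $G\to\mathfrak S_3$ factors.

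In $\bar G$ we have $(yt^{-1})^2=t^{-3}$. By uniqueness of roots, $t$ commutes with $yt^{-1}$, and hence with $y$. But $t$ is a 3-cycle in $\mathfrak S_3$ and $y$ is a transposition.
\end{proof}

Consequently, for any copy of $\Theta$ in $\Gamma$ with vertices $u,v$, the three open paths lie in different components of $\Gamma-\{u,v\}$.

\begin{lem}
$\Gamma$ contains none of $M_3,M_4,M_5$.
\end{lem}
\begin{proof}
Otherwise there are a cycle $C$, a component $K$ of $\Gamma-C$, and an arc in $K$ that joins two different ends $h,h'$ of $K$ at $C$ and meets a cycle of $K$. Let $C'$ be a cycle of $K$ through the first such point of the arc. Before that point the arc consists of bridges of $K$, so $C'$ separates $h$ from $h'$ in $K$.

Consider the two cycle braids on $C'$ in $B_2K$ with the other particle parked at $h$ and at $h'$. They are not conjugate in $B_2K$, by Lemma~\ref{lem:supp}(2). With a third particle parked on $C$ they become conjugate in $G$, since $C,h,h'$ lie in one component of $\Gamma-C'$. This is impossible, because $B_2K$ is parabolic and hence a retract of $G$.
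\end{proof}

\begin{lem}
$\Gamma$ does not contain $M_6$.
\end{lem}
\begin{proof}
Let $C_1,C_2$ be the cycles of $M_6$, and let $v$ be its vertex with two legs. Let $K$ be the component of $\Gamma-v$ containing $C_1$ and $C_2$. The parabolic subgroup $\pi_1K$ contains cycle braids $c_1,c_2$ on these cycles, with two particles parked near $v$. In $G$, the braid $c_1$ is conjugate to one with particles parked on $C_2$ and at $v$, and similarly for $c_2$. So $c_1$ and $c_2$ have commuting conjugates in $G$. Retracting, they have commuting conjugates in the free group $\pi_1K$. This is impossible, as they are independent in $H_1(K)$.
\end{proof}

\begin{lem}\label{lem:M1}
$\Gamma$ does not contain $M_1$.
\end{lem}
\begin{proof}
Let $u,v$ be the vertices of $M_1$, and let $K_1,\dots,K_4$ be the components of $\Gamma-\{u,v\}$ containing its four paths. For a vertex $x$ of $UD_3\Gamma$, let $\nu(x)\in\Z^3$ count the particles in $K_1,K_2,K_3$. Only moves along edges at $u$ or $v$ change $\nu$.

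Consider a square formed by a move at $u$ and a move at $v$, changing $\nu$ by $\alpha$ and $\alpha'$. Give it the weight $\det(\alpha,\alpha',\nu(x))$, which is the same for each corner $x$. Give all other squares weight 0. Opposite faces of a cube have equal weights, so this is a cocycle.

The torus of two adjacent generators is a product of two loops with disjoint supports, one of which moves only one particle. It has weighted squares only if that particle visits exactly one of $u,v$, say $u$. Fix a move of the other loop, and evaluate $\nu$ when this particle is at $u$. The total weight is then a determinant with column $\sum\alpha=0$. By (R3), the cocycle vanishes on $H_2(G)$.

On the other hand, for each permutation $(i,j,k,l)$ of $(1,2,3,4)$ take the square in which one particle moves from $u$ into the $i$-th path, one moves from $v$ into the $j$-th path, and one is parked in the $k$-th. Sum these squares with the signs of the permutations. If positions along the open paths are forgotten, the sides cancel in pairs under the transpositions $(ik)$, $(jk)$, $(il)$ and $(jl)$. So the sum becomes a cycle after adding squares of weight 0, which slide particles along the paths. (This is the known class of $M_1$; compare \cite{KP,ADK}.) Its weight is $\pm6$, a contradiction.
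\end{proof}

\begin{lem}
$\Gamma$ contains none of $M_7,\dots,M_{10}$.
\end{lem}
\begin{proof}
Suppose first that a lollipop is attached at the vertex $u$ of a copy of $\Theta$. Then $u$ separates its loop from $v$ in $\Gamma$. Otherwise a path from the lollipop to $\Theta-u$ ends either at $v$, giving $M_1$, or in the interior of a path, giving $M_2$.

Hence, if $\Gamma$ contains one of the four graphs, it has a copy of $\Theta$ and cycles $C,C'$ with the following properties. Either $C$ passes through $u$ and misses $v$, or $u$ separates $C$ from $v$. The same holds for $C'$ with $u$ and $v$ interchanged.

Let $P$ be the parabolic subgroup $B_2K$ for the component $K$ of $\Gamma-C$ containing $v$. Define $P'$ in the same way from $C'$ and $u$. The star braid of $\Theta$ at $v$ lies in a conjugate of $P$, and the one at $u$ lies in a conjugate of $P'$. In both we can move the parked particle onto $\Theta$. So by Lemma~\ref{lem:faces} they have the same class $\pm y$ in $H_1(G)$.

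Let $\nu(x)\in\Z^2$ count the particles in the components $K_1,K_2$ of $\Gamma-\{u,v\}$ containing two of the paths. Give a move $x\to x'$ the weight $\det(\nu(x),\nu(x'))$ if it is at $u$, the opposite weight if it is at $v$, and weight 0 otherwise. The boundary of a square has weight 0: the only case to check gives $-\det(\alpha,\alpha')-\det(\alpha',\alpha)$. This defines $\varphi\colon G\to\Z$. For a star braid, $\nu$ runs around a unit square, so $\varphi(y)=\pm2$.

Expand $y$ in the basis of $H_1(G)$. Some generator $s$ with $\varphi(s)\ne0$ occurs in it, and $s$ is conjugate into both $P$ and $P'$. Thus $\supp s$ avoids $C\cup C'$. It contains $u$ or $v$, since $\varphi(s)\ne0$, and so it separates $C$ from $C'$. By Lemma~\ref{lem:supp}(2), $s$ has a parked particle in the component of $C$ and another in the component of $C'$.

So $s$ moves only one particle, and
$$\varphi(s)=\det(\nu_0,\alpha_u-\alpha_v),$$
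where $\nu_0$ counts the parked particles and $\alpha_u=-\alpha_v$ are the total changes of $\nu$ at $u$ and at $v$. If $\supp s$ misses $u$ or $v$, then $\alpha_u=\alpha_v=0$. If it contains both, then $u$ separates $C$ from $\Theta-u$ and $v$ separates $C'$ from $\Theta-v$, so $\nu_0=0$. Either way $\varphi(s)=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:onlyif}.

\section{Graph 2-braid groups}

Subdivide $\Gamma$ finely. For a subgraph $Z$, let $\Gamma_Z$ be the union of the closed cells disjoint from $Z$.

Attaching an edge at a vertex $p$, with a new leaf, adds to $UD_2\Gamma$ a cylinder on $\Gamma_p$ and a copy of $\Gamma$ at its far end. Up to homotopy this attaches only a 1-complex, so it changes $B_2\Gamma$ by a free product with a free group. Legs do not affect (a) or (b) either, and $B_2$ of a tree is free. By (R4), we may therefore assume in the proof of Theorem~\ref{thm:two} that $\Gamma$ has no leaves.

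\subsection{Necessity}
Suppose that $G=B_2\Gamma$ is a right-angled Artin group. Then $H_1(G)$ is torsion-free, so $\Gamma$ is planar. Choose a basis of irreducible elements, and write $G=A_1*\cdots*A_k*F$. Here $F$ is free, and the $A_j$ correspond to the components of the defining graph that have an edge. Each generator of $A_j$ lies in $s^\perp$ for an adjacent generator $s$, so it moves only one particle. Thus $A_j$ consists of pure braids. Every subgroup $\Z^2$ lies in a conjugate of some $A_j$. These conjugates are self-normalizing, and distinct ones meet trivially.

Given an exchange sequence of length $m$, put the particles on $C_0$ and $C_1$. For $i=1,\dots,m$, move the particle on $C_{i-1}$ to $C_{i+1}$ within $\Gamma-C_i$, ending at the initial configuration. This gives a braid $h$, which exchanges the particles if $m$ is odd. At each stage the two occupied cycles give a subgroup $\Z^2$, and consecutive subgroups intersect nontrivially. So they all lie in one conjugate $A$ of some $A_j$. The last is the conjugate of the first by $h$, so $h\in A$. Therefore $m$ is even, and (b) holds.

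Define $\omega\colon G\to\Z$ to be zero on the $A_j$, and to be 0 or 1 on each generator of $F$ according as that generator is pure or not. Write $\omega(C,x)$ for its value on a cycle braid on $C$ with the other particle parked at $x$. Then $\omega$ is odd on star braids, and $\omega(C,x)=0$ whenever $x$ lies on a cycle disjoint from $C$. The next lemma, which is in the spirit of the Hanani--Tutte theorem, turns this into an embedding.

\begin{lem}\label{lem:embed}
Let $B$ be a 2-connected simple planar graph with some marked vertices, and let $\omega\colon B_2B\to\Z$ be odd on star braids. Suppose that $\omega(C,x)=0$ whenever $x\notin C$ is marked or lies on a cycle disjoint from $C$. Then $B$ has a plane embedding whose outer cycle meets every cycle and contains every mark.
\end{lem}
\begin{proof}
We use induction on the number of edges. Let $B=J\cup J'$ with $J\cap J'=\{u,v\}$. Call $J$ \emph{flat} if $J+uv$ has an embedding as in the conclusion with the new edge $uv$ on the outer cycle. Call $J$ \emph{wild} if $J-\{u,v\}$ contains a cycle or a mark. If $J$ is a path or is not wild, then it is flat.

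If $J'$ is wild, it has a path $P$ from $u$ to $v$ through a vertex $x$ that is marked or lies on a cycle of $J'-\{u,v\}$. If moreover $J'\ne P$, apply induction to $J\cup P$ with $x$ marked; this shows that $J$ is flat. So at least one of $J,J'$ is flat.

Now take Tutte's decomposition of $B$ along its 2-separations \cite{Tu}. It is a tree whose nodes are circles, bundles of at least three parallel edges, and 3-connected simple graphs. Direct each edge of the tree away from a flat side, and let $N$ be a sink. Then $B$ is obtained from $N$ by replacing each edge $\varepsilon$ with a flat graph $J_\varepsilon$.

It suffices to embed $N$ with a face $f$ such that every cycle and every mark of $B$ either meets a vertex of $f$ or lies in some $J_\varepsilon$ with $\varepsilon$ on $f$. We can then insert those $J_\varepsilon$ with their outer paths facing $f$, and make $f$ the unbounded face.

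If $N$ is a circle, either face will do. If $N$ is a bundle, then at most two of the $J_\varepsilon$ are wild. Indeed, three paths $P$ as above would form a copy of $\Theta$ on whose three face braids $\omega$ vanishes, contrary to Lemma~\ref{lem:faces}. Choose $f$ between two edges that include the wild ones.

If $N$ is 3-connected, choose a path through each $J_\varepsilon$ to get a subdivision $N'\subset B$. By Lemma~\ref{lem:faces}, some face boundary $C$ of $N'$ has $\omega(C,x)\ne0$ for $x\in N'-C$. Let $f$ be this face. Remove from $B$ the vertices of $f$ and all $J_\varepsilon$ with $\varepsilon$ on $f$. The remainder is connected, avoids $C$ and contains $N'-C$. Hence $\omega(C,x)\neq0$ throughout the remainder, which therefore contains no cycle and no mark.
\end{proof}

Apply the lemma to each block of $\Gamma$ that has a cycle, marking the cut vertices of $\Gamma$. The hypothesis holds because there is a cycle beyond each cut vertex. Gluing the blocks outside one another proves (a).

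\subsection{A model for the configuration space}
Now assume (a) and (b). Every cut vertex lies on the outer cycle of each of its blocks that has a cycle, since otherwise a cycle beyond it would violate (a). So we may choose the embedding with the blocks outside one another. From now on, \emph{face} means bounded face. The boundary $\partial f$ of a face is a cycle. The role of pairs of disjoint faces below is suggested by the homology computation of Barnett and Farber \cite{BF}.

Thicken $\Gamma$ to a planar surface made of vertex discs and edge bands, and let $\pi$ be its retraction to $\Gamma$. Let $S$ be the outer boundary circle. The map $\pi$ is constant on finitely many arcs of $S$, the \emph{corners}. By (a), each face $f$ can be joined to a point $p_f$ inside a corner by an arc across one vertex disc. As the blocks lie outside one another, we can choose these arcs to be disjoint.

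Attach a circle $c_f$ to $S$ at $p_f$, and let $\pi$ map it once around $\partial f$. Put
$$S_Z=S\cap\pi^{-1}(\Gamma_Z),\qquad\Gamma^\flat_Z=S_Z\cup\bigcup_{\partial f\subset\Gamma_Z}c_f.$$

\begin{lem}\label{lem:fiber}
Let $Z$ be a closed cell or the boundary of a face. Then $\pi\colon\Gamma_Z^\flat\to\Gamma_Z$ is a homotopy equivalence onto a union of components. The other components are trees, and there are none if $Z$ is a cell.
\end{lem}
\begin{proof}
If $Z$ misses $\pi(S)$, then $Z$ is a cell and $\Gamma_Z$ is connected. Its faces are those of $\Gamma$ that miss $Z$, and one more. So its thickening deformation retracts onto the union of $S$, the chosen arcs, and the boundary circles of the faces that miss $Z$.

If $Z$ meets $\pi(S)$, all faces meeting $Z$ merge with the unbounded one. Two components of $S_Z$ are separated in $S$ by two points of $\pi^{-1}(Z)$. Join these points through the unbounded face, and also through $Z$ or the face that $Z$ bounds. The resulting closed curve shows that the two components map to different components of $\Gamma_Z$.

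A component of $\Gamma_Z$ that receives no arc of $S_Z$ is a tree by (a). If $Z$ is a cell there is no such component, since the blocks lie outside one another. If a component receives an arc $I$, then $I$ contains $p_f$ for each of its faces $f$. Its thickening deformation retracts onto the union of $I$, the chosen arcs, and the boundary circles of these faces.
\end{proof}

Let $D\subset\Gamma\times\Gamma$ be the ordered discrete configuration space, so that $\pi_1D$ is the pure braid group. Let $\Sigma=(S\times S)\cap(\pi\times\pi)^{-1}(D)$, and put
$$Y=\Sigma\ \cup\ \bigcup_f\bigl(c_f\times S_{\partial f}\ \cup\ S_{\partial f}\times c_f\bigr)\ \cup\bigcup_{\partial f\cap\partial g=\emptyset}c_f\times c_g.$$

\begin{lem}\label{lem:model}
The map $\pi\times\pi$ identifies $\pi_1Y$ with a free factor of $\pi_1D$ that has a free complement.
\end{lem}
\begin{proof}
The space $D=\bigcup_\tau\Gamma_\tau\times\tau$ is a graph of spaces over $\Gamma$, where $\tau$ runs through the cells. By Lemma~\ref{lem:fiber} it is homotopy equivalent to
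$$\bigcup_\tau\Gamma^\flat_\tau\times\tau=Y_0\cup\bigcup_fc_f\times\Gamma_{\partial f},\qquad Y_0=\bigcup_\sigma\sigma\times\Gamma_{\pi\sigma},$$
where $\sigma$ runs through the cells of $S$. Now apply the lemma in the second coordinate, both to $Y_0$ as a graph of spaces over $S$ and to each $c_f\times\Gamma_{\partial f}$. We obtain $Y$ together with pieces $c_f\times T$, where $T$ is a tree, attached along $p_f\times T$. Up to homotopy, each such piece adds one circle.
\end{proof}

In particular $Y$ is connected, and so is its retract $\Sigma$. Let $\Delta$ be the bipartite graph whose vertices are the segments $p_f\times I$ and $I\times p_f$ in $\Sigma$, where $I$ is a component of $S_{\partial f}$. Each ordered pair $(f,g)$ of faces with disjoint boundaries gives an edge, which joins the two segments through $(p_f,p_g)$.

The group $\pi_1Y$ is obtained from the free group $\pi_1\Sigma$ by adding a generator for each vertex of $\Delta$ and a relation for each edge. The relation says that suitable conjugates of the two generators commute. For a component $\mathcal C$ of $\Delta$ with an edge, let $E\subset\Sigma$ be the connected graph formed by the points $(p_f,p_g)$ of its edges and the parts of its segments between them.

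\begin{lem}\label{lem:null}
Every loop in $E$ is null-homotopic in $\Sigma$.
\end{lem}
\begin{proof}
Write $f<g$ if $(f,g)$ is an edge of $\mathcal C$. By Lemma~\ref{lem:fiber}, this relation is preserved when one of the two faces is replaced by a face in the same component of the complement of the other's boundary. A chain of such replacements from $(f,g)$ to $(g,f)$ would be an exchange sequence of odd length. So $f<g$ and $g<f$ never both hold.

The relation is transitive, as in Gallai's theory of comparability graphs \cite{Ga}. Indeed, if $f<g<h$, then $\partial f$ and $\partial h$ lie in different components of $\Gamma-\partial g$, since otherwise $g<f$. So $\partial g$ is joined to $\partial h$ away from $\partial f$, and $f<h$.

The complement of the diagonal in $S\times S$ is an open annulus containing $\Sigma$. Compactify it to a sphere by adding its two ends. We show that the complement of $\Sigma$ in this sphere lies in one component of the complement of $E$. That component is an open disc, so its complement is a contractible subset of $\Sigma$ containing $E$.

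\emph{The two ends are joined.} Choose a face $a$ for which $U(a)=\{h\mid a<h\}$ has the largest size. By transitivity there is no $g<a$. We claim that $E$ misses the line $S\times p_a$. If not, there are faces $g<g'$ and $g<g''$ such that $p_a$ lies between $p_{g'}$ and $p_{g''}$ in a component of $S_{\partial g}$. As $g<a$ is false, $\partial g$ and $\partial a$ share a vertex.

Draw a closed curve through the unbounded face, $p_g$, the face $g$, the shared vertex, the face $a$, and $p_a$. It meets $\Gamma$ only in $\partial g\cup\partial a$, and it separates $g'$ from $g''$. Given $h\in U(a)$, let $g^*$ be whichever of $g',g''$ lies on the side opposite to $h$. The connected set $\partial g^*\cup\pi([p_a,p_{g^*}])$ lies in one closed side and misses $\partial g$. The cycle $\partial h$ lies in the other closed side and misses $\partial a$. So these two sets are disjoint, and $a<h$ implies $g^*<h$. By transitivity, $g<h$.

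Thus $U(a)\subset U(g)$, and equality holds by the choice of $a$. We may now take $h=g'$ and $h=g''$. This gives $g''<g'$ and $g'<g''$, a contradiction.

\emph{Every point outside $\Sigma$ is joined to an end.} Such a point can be moved outside $\Sigma$ either to the diagonal or to a point $(s,s')$ with $\pi(s)=\pi(s')$ equal to a vertex $q$. We may assume that neither $s$ nor $s'$ is some $p_f$. The two arcs of $S-\{s,s'\}$ give two rays from $(s,s')$ to the ends, with first coordinate $s$.

Suppose that $E$ meets both rays. Then there are faces $g,g'$, with $p_g,p_{g'}$ in different arcs, whose boundaries miss $q$ and which have the following property: for some $f<g$, the vertex $q$ lies in the component of $\Gamma-\partial g$ containing $\partial f$, and similarly for $g'$. A closed curve through the unbounded face, $s$ and $s'$ meets $\Gamma$ only at $q$ and separates $g$ from $g'$. So $\partial g'$ is joined to $q$ away from $\partial g$, whence $g'<g$. By symmetry $g<g'$, a contradiction. Hence one of the rays misses $E$.
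\end{proof}

\subsection{Proofs of Theorems~\ref{thm:two} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity was proved in \S6.1, so assume (a) and (b). Base all generators belonging to a component $\mathcal C$ of $\Delta$ by one path to $E$ followed by paths inside $E$. By Lemma~\ref{lem:null}, the relations become commutators of generators. By Lemma~\ref{lem:model}, $\pi_1D$ is therefore the free product of a free group and the right-angled Artin groups $A(\mathcal C)$ defined by the components $\mathcal C$ with an edge. Each $A(\mathcal C)$ is one-ended. Interchanging the particles permutes these components, and by (b) it fixes none of them.

The group $B_2\Gamma$ is torsion-free. By the theorems of Grushko and Stallings it is the free product of a free group and one-ended groups $G_j$. By the Kurosh theorem, $G_j\cap\pi_1D$ is a one-ended free factor of $\pi_1D$, and hence is conjugate to some $A(\mathcal C)$. An element of $G_j$ outside $\pi_1D$ would normalize this subgroup. But conjugation by such an element carries the conjugacy class of $A(\mathcal C)$ in $\pi_1D$ to that of the factor with the particles interchanged, which is a different class. So $G_j\subset\pi_1D$, and each $G_j$ is a right-angled Artin group.
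\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $B_n\Gamma$ is not a right-angled Artin group, then $\Gamma$ contains a minimal graph with this property, that is, an $n$-nucleus. For the converse we must show that having a right-angled Artin $n$-braid group passes from $\Gamma$ to every graph it contains. For $n\ge5$ and $n=4$ this follows from the characterizations by forbidden graphs in \cite{KKP} and \cite{KLP}. For $n=3$ it follows from Theorems~\ref{thm:if} and~\ref{thm:onlyif}. For $n=2$ it follows from Theorem~\ref{thm:two}, since (a) and (b) pass to subgraphs.
\end{proof}

Conditions (a) and (b) also survive the contraction of an edge that is not a loop, because cycles and exchange sequences lift. So the graphs whose 2-braid group is a right-angled Artin group form a minor-closed class. By the graph minor theorem \cite{RS} it has finitely many excluded minors. Having a given minor is equivalent to containing one of finitely many graphs, so there are finitely many 2-nuclei.

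\end{document}
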